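\documentclass[a4paper,12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Salem numbers and the absolute continuity of Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent We study the Bernoulli convolution $\nu_\beta$ when $\beta$ is a Salem number. If the number of $\beta$-expansions grows at the largest possible typical rate, or if $\nu_\beta$ has dimension one, then $\nu_\beta*\nu_\beta$ is absolutely continuous. For $\beta<\sqrt2$, the same hypothesis on $\beta^2$ makes $\nu_\beta$ itself absolutely continuous. We give an explicit Diophantine condition which is sufficient for absolute continuity, and prove that some convolution power of $\nu_\beta$ is absolutely continuous if and only if $\widehat\nu_\beta$ decays logarithmically. Conversely, full dimension for any Salem number implies an inequality of Lang--Waldschmidt type for its conjugates.\end{abstract}

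\section{Introduction}
Let $\beta\in(1,2)$ and let $a_1,a_2,\ldots$ be independent digits, equal to $0$ or $1$ with equal probability. The Bernoulli convolution $\nu_\beta$ is the law of
\[
X=\sum_{i=1}^\infty a_i\beta^{-i}.
\]
Erd\H os \cite{Erdos} proved that $\nu_\beta$ is singular when $\beta$ is a Pisot number. On the other hand it is absolutely continuous for almost every $\beta$ \cite{Solomyak}, and indeed outside a set of Hausdorff dimension zero \cite{Shmerkin}. It has dimension one for all transcendental $\beta$ \cite{VarjuTr}, and it is absolutely continuous for various explicit algebraic $\beta$ \cite{Garsia,VarjuAC,Kittle,KK}. A survey of the early work is given in \cite{PSS}.

The problem can also be posed in terms of $\beta$-expansions. Let $\mathcal N_n(x;\beta)$ be the number of words $x_1\cdots x_n\in\{0,1\}^n$ which begin an expansion of $x$, that is, for which
\[
0\le x-\sum_{i=1}^nx_i\beta^{-i}\le\frac{1}{(\beta-1)\beta^n}.
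\]
Kempton \cite{Kempton} showed that when $\nu_\beta$ is absolutely continuous, its density is proportional to $\limsup(\beta/2)^n\mathcal N_n(x;\beta)$. For Pisot numbers, Feng and Sidorov \cite{FengSidorov} showed that the typical growth rate of $\mathcal N_n(x;\beta)$ is strictly less than $\log(2/\beta)$.

This article concerns Salem numbers. These are the algebraic integers $\beta>1$ whose other conjugates are $\beta^{-1}$ and a non-empty set of points on the unit circle. They have long been regarded as the natural candidates for further singular parameters, and Kempton proposed to decide the matter by finding the growth rate of $\mathcal N_n(x;\beta)$. The two Salem numbers of degree four in $(1,2)$ were recently shown to give singular measures \cite{OpenAI}, of dimension less than one \cite{CFMZ}. The paper \cite{OpenAI} also characterises all singular parameters by an infinite approximation condition. In degree six or more we know of no Salem number for which the question has been settled, although there are results on the multifractal structure \cite{Feng} and the Fourier transform \cite{Kahane,MS}.

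Our purpose is to identify what governs absolute continuity for Salem numbers of every degree. We prove that the growth rate does decide the question, up to replacing $\beta$ by $\beta^2$. We then reduce absolute continuity to a lower bound of the form $\sum_{n\le N}\|t\beta^n\|^2\ge\kappa\log N$, where $\|\cdot\|$ is the distance to the nearest integer, and show that a condition of this kind is also necessary.

We do not exhibit a Salem number for which $\nu_\beta$ is absolutely continuous. Our last theorem explains the difficulty: any such example would prove a lower bound for linear forms in logarithms which goes beyond Baker's theory. The theorems themselves are unconditional.

The results are stated in section \ref{Results}. Section \ref{Fisher} passes from dimension to absolute continuity, section \ref{Frequencies} counts the frequencies at which $\widehat\nu_\beta$ is large, and section \ref{Sums} derives the Diophantine consequences.

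\section{Results}\label{Results}
Unless stated otherwise, $\beta\in(1,2)$ is a Salem number of degree $d$. We write $\dim$ for Hausdorff dimension and $\widehat\nu(\xi)=\int e^{2\pi i\xi x}d\nu(x)$. We say that $\beta$ has \emph{full growth} if
\[
\limsup_{n\to\infty}\frac1n\log\mathcal N_n(x;\beta)\ge\log\frac2\beta
\]
on a set of positive Lebesgue measure. By \cite[Theorem 2.1]{Kempton}, this holds whenever $\nu_\beta$ is absolutely continuous. Our first theorem goes in the opposite direction.

\begin{theorem}\label{thm1}
If $\beta$ has full growth then $\dim\nu_\beta=1$. If $\dim\nu_\beta=1$ then $\nu_\beta*\nu_\beta$ is absolutely continuous, and
\[
|\widehat\nu_\beta(\xi)|^2=O\left(\frac{\log\log\xi}{\log\xi}\right)\qquad\text{as }\xi\to\infty.
\]
\end{theorem}

Powers of Salem numbers are Salem numbers, and the proof also gives the following.

\begin{cor}\label{cor1}
Let $\beta<\sqrt2$. If $\beta^2$ has full growth, or if $\dim\nu_{\beta^2}=1$, then $\nu_\beta$ is absolutely continuous.
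\end{cor}

For instance, let $\tau=1.176\ldots$ be Lehmer's number, which has degree ten. Then either $\nu_\tau$ is absolutely continuous or $\dim\nu_{\tau^2}<1$.

To give an arithmetic criterion we define
\[
\kappa(\beta):=\liminf_{N\to\infty}\ \frac{1}{\log N}\inf_{1\le t\le\beta}\sum_{n=0}^N\|t\beta^n\|^2 .
\]

\begin{theorem}\label{thm2}
If $\kappa(\beta)>(d-2)/\pi^2$ then $\nu_\beta$ is absolutely continuous with density in $L^2$. If $\kappa(\beta)>2(d-2)/\pi^2$ then the density is continuous.
\end{theorem}

When convolution powers are allowed, the necessary and the sufficient conditions meet. For $0<p<1$ let $\nu_{\beta,p}$ be the law of $X$ when each digit equals $1$ with probability $p$.

\begin{theorem}\label{thm3}
For every $p\in(0,1)$ the following are equivalent.
\begin{enumerate}
\item Some convolution power of $\nu_{\beta,p}$ has dimension one.
\item Some convolution power of $\nu_{\beta,p}$ is absolutely continuous with a continuous density.
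\item There is $s>0$ such that $|\widehat\nu_{\beta,p}(\xi)|=O((\log\xi)^{-s})$ as $\xi\to\infty$.
\end{enumerate}
These conditions hold if $\kappa(\beta)>0$. For $p\ne\frac12$ they hold only if $\kappa(\beta)>0$.
\end{theorem}

Thus Salem numbers fall into two classes. In one, every convolution power of every biased Bernoulli convolution has dimension less than one. In the other, all sufficiently high powers have continuous densities.

Let $\Theta$ be the set of the $d-2$ conjugates of $\beta$ on the unit circle. For $\gamma\in\mathbb Q(\beta)$ we write $\gamma'$ and $\gamma_\theta$ for the images of $\gamma$ under $\beta\mapsto\beta^{-1}$ and $\beta\mapsto\theta$, and we put $|\gamma|_\Theta:=\max_{\theta\in\Theta}|\gamma_\theta|$.

\begin{theorem}\label{thm4}
Suppose that $\dim\nu_\beta=1$, or more generally that the conditions of Theorem \ref{thm3} hold with $p=\frac12$. Then for each $k$ there is a constant $C_k=C_k(\beta)$ with the following property. Let $H,R\ge2$, let $b_1,\ldots,b_k\in\mathbb Z[\beta]$ have all conjugates of modulus at most $H$, and let $0\le r_1,\ldots,r_k\le R$ be integers. If $\gamma=\sum_{j=1}^kb_j\beta^{r_j}\ne0$, then
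\begin{equation}\label{LW}
|\gamma|_\Theta\ge(HR)^{-C_k}.
\end{equation}
\end{theorem}

Taking $k=2$ and clearing denominators, we see that for $r\ge2$ and $b\in\mathbb Q(\beta)$ of height at most $H$ with $b\beta^r\neq1$,
\[
\max_{\theta\in\Theta}|b_\theta\theta^r-1|\ge\exp\big(-C(\log H+\log r)\big).
\]
Baker's method gives this with the product $\log H\log r$ in place of the sum. A bound with the sum is of the kind predicted by the Lang--Waldschmidt conjecture, see \cite[Chapter 1]{Waldschmidt}. For general $k$, fixed $b_j$ and non-degenerate sums, the subspace theorem gives bounds of the shape $e^{-\epsilon R}$ \cite{Evertse}. To our knowledge (\ref{LW}) is not known for any Salem number.

Breuillard and Varj\'u \cite{BV} proved that Lehmer's conjecture implies $\dim\nu_\beta=1$ for all $\beta$ close to $1$. Theorem \ref{thm4} gives a partial converse.

\begin{cor}\label{cor2}
Suppose that $\dim\nu_\beta=1$ for all $\beta$ in some open subinterval of $(1,2)$, or that $\nu_\beta$ is singular for only countably many $\beta\in(1,2)$. Then either the Salem numbers are bounded away from $1$, or (\ref{LW}) holds for infinitely many Salem numbers.
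\end{cor}

\subsection{Comparison with earlier techniques}
Shmerkin \cite{Shmerkin} obtained absolute continuity by convolving a measure of full dimension with one whose Fourier transform has power decay. This is impossible for Salem numbers, since Kahane \cite{Kahane} showed that power decay fails. The unconditional decay rates in \cite{MS} are slower than logarithmic.

In place of power decay we use Garsia's observation \cite{Garsia} that finite sums of powers of a Salem number are well separated up to a polynomial factor. Full dimension then forces the entropy missing at scale $\beta^{-n}$ to be $O(\log n/n)$. This just fails to be summable, but its square is summable. The principle that convolution squares the missing entropy is due to Varj\'u \cite[Theorem 2]{VarjuAC}, and Kittle \cite{Kittle} developed it using the heat equation. We give a short proof of a version for Fisher information. Kittle and Kogler \cite{KK} have shown that an absolutely continuous self-similar measure has density in some $L^q$ with $q>1$, so that a convolution power is continuous. In Theorem \ref{thm3} we reach this conclusion from full dimension or from logarithmic decay.

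Theorems \ref{thm2} and \ref{thm3} use the unit conjugates in a different way. If there are many frequencies at which $\widehat\nu_\beta$ is large, then two of them almost agree in all these conjugates. Their difference stays close to the integers under many multiplications by $\beta$, and so produces a large Fourier coefficient very far out. The averaging steps are the Plotkin bound from coding theory and the usual Cauchy--Schwarz argument for large Fourier coefficients.

\section{From Dimension to Absolute Continuity}\label{Fisher}
In this section the digits $a_i$ may have any common distribution on a finite set of integers. This covers all convolution powers of $\nu_{\beta,p}$. We let $\nu$ be the law of $X$ and put $S_n=\sum_{i\le n}a_i\beta^{-i}$. Constants $C,c>0$ depend only on $\beta$ and the digit distribution, and may change from line to line.

Let $G$ be a standard Gaussian, independent of everything else. For a bounded random variable $Y$ and $t>0$, let $f_t$ be the density of $Y+\sqrt tG$, and define
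\[
h_Y(t):=-\int f_t\log f_t,\qquad J_Y(t):=\int\frac{(f_t')^2}{f_t},\qquad \alpha_Y(t):=tJ_Y(t).
\]
We use de Bruijn's identity $h_Y'=J_Y/2$, and the standard fact that adding an independent random variable does not increase the Fisher information $J$. In particular $J_Y$ is non-increasing and $\alpha_Y\le1$. Also $\alpha_{bY}(t)=\alpha_Y(t/b^2)$ for $b\neq0$.

\begin{lemma}\label{square}
Let $Y$ and $Z$ be bounded and independent. If $\int_0^1\alpha_Y(t)\alpha_Z(t)\frac{dt}{t}<\infty$ then the law of $Y+Z$ is absolutely continuous.
\end{lemma}
\begin{proof}
Let $u=u_t$ be the density of $Y+Z+\sqrt tG$. Then $u=f*g$, where $f$ and $g$ are the densities of $Y+\sqrt{t/2}\,G$ and $Z+\sqrt{t/2}\,G$. By the Cauchy--Schwarz inequality,
\[
(u'')^2=(f'*g')^2\le(f*g)\cdot\left(\frac{(f')^2}{f}*\frac{(g')^2}{g}\right),
\]
and so $\int(u'')^2/u\le J_Y(t/2)J_Z(t/2)$.

We now use $\partial_tu=u''/2$ and integrate by parts twice, as in McKean \cite{McKean}. There are no boundary terms, because $u$ has Gaussian decay and each $u^{(j)}/u$ has polynomial growth. This gives
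\begin{eqnarray*}
J_{Y+Z}'(t)&=&\int\frac{u'u'''}{u}-\frac12\int\frac{(u')^2u''}{u^2}
\ =\ -\int\frac{(u'')^2}{u}+\frac12\int\frac{(u')^2u''}{u^2}\\
&=&-\int\frac{(u'')^2}{u}+\frac13\int\frac{(u')^4}{u^3}\ \ge\ -J_Y(t/2)J_Z(t/2).
\end{eqnarray*}
Since $J_{Y+Z}(t)\to0$ as $t\to\infty$, it follows that
\[
\int_0^1J_{Y+Z}(t)dt\le\int_0^1\int_t^\infty J_Y(s/2)J_Z(s/2)\,ds\,dt
=4\int_0^\infty\frac{\min(s,1)}{s^2}\alpha_Y(s/2)\alpha_Z(s/2)\,ds.
\]
The right hand side is finite, so $h_{Y+Z}(t)$ is bounded below for $t\le1$. The second moments of the $u_t$ are bounded, hence so is $\int u_t\log^+u_t$. The $u_t$ are therefore uniformly integrable, and their weak limit as $t\to0$ is absolutely continuous.
\end{proof}

We write $H(\cdot)$ for Shannon entropy and put $H_n:=H(\lfloor\beta^nX\rfloor)$. The next lemma is essentially due to Garsia.

\begin{lemma}\label{garsia}
For all $n\geq1$,
\[
H_n-C\le H(S_n)\le H_n+(d-2)\log n+C.
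\]
Moreover $\dim\nu=1$ if and only if $H(S_n)\ge n\log\beta$ for every $n$.
\end{lemma}
\begin{proof}
The first inequality holds because $|X-S_n|\le C\beta^{-n}$. Two distinct values of $\beta^nS_n$ differ by some non-zero $\gamma\in\mathbb Z[\beta]$ with $|\gamma'|\le C$ and $|\gamma|_\Theta\le Cn$. The norm of $\gamma$ is a non-zero integer, so $|\gamma|\ge cn^{2-d}$. Hence each value of $\lfloor\beta^nX\rfloor$ is compatible with at most $Cn^{d-2}$ values of $S_n$, which gives the second inequality.

Self-similar measures are exact dimensional \cite{FengHu}, so $H_n/n\to\dim\nu\cdot\log\beta$. Since $H(S_n)$ is subadditive, we conclude that $\dim\nu\cdot\log\beta=\inf_nH(S_n)/n$.
\end{proof}

\begin{lemma}\label{rate}
If $\dim\nu=1$ then, for all small $t$ and all large $\xi$,
\[
\alpha_X(t)\le C\frac{\log\log(1/t)}{\log(1/t)}\qquad\text{and}\qquad|\widehat\nu(\xi)|^2\le C\frac{\log\log\xi}{\log\xi}.
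\]
\end{lemma}
\begin{proof}
Let $n\ge2$ and $r=\beta^{-n}$. The integer $\lfloor X/r\rfloor-\lfloor X/r+G\rfloor$ has bounded second moment, and so has bounded entropy. Therefore the mutual information between $X$ and $X+rG$ is at least $H_n-C$. This mutual information equals $h_X(r^2)-\log r-\frac12\log(2\pi e)$. By Lemma \ref{garsia} we get $h_X(\beta^{-2n})\ge-(d-2)\log n-C$, and de Bruijn's identity gives
\begin{equation}\label{total}
\int_{\beta^{-2n}}^1\alpha_X(t)\frac{dt}t\le C\log n.
\end{equation}
Now $X=(a_1+\tilde X)/\beta$, where $\tilde X$ has law $\nu$ and is independent of $a_1$. Hence $\alpha_X(t/\beta^2)\le\alpha_X(t)$. So among the $n$ intervals $[\beta^{-2j},\beta^{-2j+2}]$, $1\le j\le n$, the last contributes least to (\ref{total}). Put $t_n=\beta^{-2n+2}$. As $J_X$ is non-increasing,
\[
(1-\beta^{-2})\alpha_X(t_n)\le\int_{t_n/\beta^2}^{t_n}J_X(t)dt\le C\frac{\log n}{n},
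\]
and $\alpha_X(t)\le\beta^2\alpha_X(t_n)$ for $t\in[t_n,\beta^2t_n]$. This proves the first estimate.

If $f_t$ is the density of $X+\sqrt tG$ then
\[
2\pi|\xi||\widehat\nu(\xi)|e^{-2\pi^2\xi^2t}\le\int|f_t'|\le J_X(t)^{1/2}.
\]
Taking $t=\xi^{-2}$ gives the second estimate.
\end{proof}

We return to fair digits in $\{0,1\}$. The following is a standard fractional moment argument.

\begin{lemma}\label{growth}
If $\dim\nu_\beta<1$ then $(\beta/2)^n\mathcal N_n(x;\beta)$ tends to zero exponentially fast for almost every $x$.
\end{lemma}
\begin{proof}
For $0<\sigma\le1$ put $Z_n(\sigma)=\beta^{-n(1-\sigma)}\sum_y\mathbb P(S_n=y)^\sigma$. Then $Z_n(1)=1$ and $Z_n'(1)=n\log\beta-H(S_n)$. By Lemma \ref{garsia} there are $m$ and $\sigma<1$ with $Z_m(\sigma)<1$. The inequality $(a+b)^\sigma\le a^\sigma+b^\sigma$ shows that $Z_n(\sigma)$ is submultiplicative in $n$, so $Z_n(\sigma)\le Ce^{-cn}$.

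The function $2^{-n}\mathcal N_n(\cdot\,;\beta)$ is a sum of indicator functions of intervals of length $\beta^{-n}/(\beta-1)$, with coefficients $\mathbb P(S_n=y)$. The same inequality therefore gives
\[
\int\big((\beta/2)^n\mathcal N_n(x;\beta)\big)^\sigma dx\le\frac{Z_n(\sigma)}{\beta-1}\le Ce^{-cn},
\]
and the result follows from the Borel--Cantelli lemma.
\end{proof}

Lemma \ref{growth} is the first assertion of Theorem \ref{thm1}. If $\dim\nu_\beta=1$, then Lemma \ref{rate} gives the Fourier estimate and shows that $\int_0^1\alpha_X(t)\alpha_X(t/b^2)\frac{dt}{t}<\infty$ for every $b\neq0$. By Lemma \ref{square}, $X+b\tilde X$ is absolutely continuous, where $\tilde X$ is an independent copy of $X$. Taking $b=1$ completes the proof of Theorem \ref{thm1}.

Separating the even and odd digits shows that $\nu_\beta$ is the law of $Y+\beta\tilde Y$, where $Y$ and $\tilde Y$ are independent with law $\nu_{\beta^2}$. Applying the last paragraph to $\beta^2$ proves Corollary \ref{cor1}.

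\section{Counting Frequencies}\label{Frequencies}
Let $\nu=\nu_{\beta,p}$ and $g(x):=|1-p+pe^{2\pi ix}|$. Then
\begin{equation}\label{product}
|\widehat\nu(\xi)|=\prod_{i\ge1}g(\xi\beta^{-i}),\qquad g(x)^2=1-4p(1-p)\sin^2\pi x.
\end{equation}
In particular $g(x)\ge1-C\|x\|^2$. We define
\[
E(\xi):=\sum_{i\ge1}\|\xi\beta^{-i}\|^2.
\]
The function $\sqrt E$ is even and subadditive, $E(\xi)\le C\xi^2$, and
\[
\kappa(\beta)=\liminf_{\xi\to\infty}\frac{E(\xi)}{\log\log\xi}.
\]

Let $\mathcal L$ be the set of $\gamma\in\mathbb Q(\beta)$ such that $\mathrm{Tr}(\gamma\beta^n)\in\mathbb Z$ for all $n\in\mathbb Z$. Since $\beta$ is a unit, $\mathcal L$ contains $\mathbb Z[\beta]$, and it is enough to check the condition for $0\le n<d$. The trace form is non-degenerate, so these $d$ traces give an isomorphism from $\mathcal L$ to $\mathbb Z^d$. In particular the norms of elements of $\mathcal L$ have bounded denominators. For non-zero $\gamma\in\mathcal L$ and $n\in\mathbb Z$ we therefore have
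\begin{equation}\label{basic}
\|\gamma\beta^n\|\le|\gamma'|\beta^{-n}+d|\gamma|_\Theta,\qquad|\gamma|\,|\gamma'|\,|\gamma|_\Theta^{d-2}\ge c.
\end{equation}
Finally we put $\rho(\xi):=\max_{0\le i<d}\|\xi\beta^i\|$.

\begin{lemma}\label{lattice}
For every real $\xi$ there is $\gamma\in\mathcal L$ such that $|\xi-\gamma|$, $|\gamma'|$ and $|\gamma|_\Theta$ are all at most $C\rho(\xi)$.
\end{lemma}
\begin{proof}
Choose $\gamma$ so that $\mathrm{Tr}(\gamma\beta^i)$ is a nearest integer to $\xi\beta^i$ for $0\le i<d$. Then
\[
\Big|(\gamma-\xi)\beta^i+\gamma'\beta^{-i}+\sum_{\theta\in\Theta}\gamma_\theta\theta^i\Big|\le\rho(\xi)\qquad(0\le i<d).
\]
The Vandermonde matrix of the conjugates of $\beta$ is invertible, and the lemma follows.
\end{proof}

Lebesgue measure is denoted by $\lambda$.

\begin{lemma}\label{count}
If $0<\kappa<\kappa(\beta)$ then, as $u\to\infty$,
\[
\lambda\{\xi:E(\xi)\le u\}\le\exp\left(\frac{d-2}{\kappa}\,u+O(\sqrt u)\right).
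\]
\end{lemma}
\begin{proof}
Here constants may also depend on $\kappa$. By Lemma \ref{lattice} there is $C_0$ such that every real number lies within $C_0$ of
\[
\Lambda:=\{\gamma\in\mathcal L:|\gamma'|\le C_0,\ |\gamma|_\Theta\le C_0\}.
\]
Let $\eta$ be the difference of two distinct elements of $\Lambda$, and suppose that $|\eta|_\Theta\le\epsilon\le1$. Put $T=\lceil\epsilon^{-2}\rceil$. By (\ref{basic}) we have $|\eta|\ge c$ and
\[
E(\eta\beta^T)=E(\eta)+\sum_{n=0}^{T-1}\|\eta\beta^n\|^2\le E(\eta)+C.
\]
On the other hand $E(\eta\beta^T)\ge\kappa\log T-C$, by the definition of $\kappa(\beta)$. Thus there is $C_1>0$ such that
\begin{equation}\label{distance}
E(\eta)\ge2\kappa\log(1/\epsilon)-C_1.
\end{equation}

Given $u\ge1$, choose $\epsilon$ so that the right hand side of (\ref{distance}) equals $2u+1$. The vectors $(\gamma_\theta)_{\theta\in\Theta}$, $\gamma\in\Lambda$, lie in a bounded subset of a real vector space of dimension $d-2$. We divide this set into at most $C\epsilon^{2-d}$ cells of diameter at most $\epsilon$.

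Suppose that $\gamma_1,\ldots,\gamma_m\in\Lambda$ are distinct, belong to one cell, and satisfy $E(\gamma_j)\le u$. Let $x_j\in\ell^2$ be the sequence of signed distances from $\gamma_j\beta^{-i}$, $i\ge1$, to the nearest integer. Then $|x_j|^2\le u$ and $E(\gamma_j-\gamma_l)\le|x_j-x_l|^2$. By (\ref{distance}),
\[
m(m-1)(2u+1)\le\sum_{j,l}|x_j-x_l|^2\le2m^2u,
\]
so $m\le2u+1$. Summing over the cells gives
\[
\#\{\gamma\in\Lambda:E(\gamma)\le u\}\le Cu\,e^{(d-2)u/\kappa}.
\]
Every $\xi$ with $E(\xi)\le u$ is within $C_0$ of some $\gamma\in\Lambda$ with $\sqrt{E(\gamma)}\le\sqrt u+C$, which completes the proof.
\end{proof}

Lemma \ref{count} shows that $e^{-aE}$ is integrable whenever $a>(d-2)/\kappa(\beta)$. Since $\cos^2\pi x\le e^{-\pi^2\|x\|^2}$, we have $|\widehat\nu_\beta|^2\le e^{-\pi^2E}$. The two hypotheses of Theorem \ref{thm2} therefore give $\widehat\nu_\beta\in L^2$ and $\widehat\nu_\beta\in L^1$ respectively. This proves Theorem \ref{thm2}.

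When $p=\frac12$ the function $g$ has zeros, and decay of $\widehat\nu$ gives no direct information about $E$. The next two lemmas work with $\widehat\nu$ itself. In both we assume that
\begin{equation}\label{decay}
|\widehat\nu(\xi)|\le C(\log|\xi|)^{-s}\quad\text{for }|\xi|\ge2,\qquad\text{where }0<s\le\tfrac12,
\end{equation}
and constants may depend on those in (\ref{decay}).

\begin{lemma}\label{return}
If (\ref{decay}) holds then $|\widehat\nu(\xi)|\le C\rho(\xi)^{2s}$ for all $|\xi|\ge1$.
\end{lemma}
\begin{proof}
We may assume that $\rho=\rho(\xi)$ is small. Take $\gamma$ from Lemma \ref{lattice}. Then $|\gamma|\ge\frac12$, so $\gamma'\ne0$ and $\rho>0$. By (\ref{basic}), $\|\gamma\beta^n\|\le C\rho$ for all $n\ge0$. With $T=\lceil\rho^{-2}\rceil$, equation (\ref{product}) gives
\[
CT^{-s}\ge|\widehat\nu(\gamma\beta^T)|\ge|\widehat\nu(\gamma)|(1-C\rho^2)^T\ge c|\widehat\nu(\gamma)|.
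\]
As $\nu$ has compact support, $|\widehat\nu(\xi)-\widehat\nu(\gamma)|\le C\rho\le C\rho^{2s}$.
\end{proof}

\begin{lemma}\label{Lq}
If (\ref{decay}) holds then $\widehat\nu\in L^q$ for every $q>2+d/s$.
\end{lemma}
\begin{proof}
Let $0<u<1$. By Lemma \ref{return} we can choose $\epsilon=cu^{1/s}$ so that $|\widehat\nu(\eta)|\le u^2/2$ whenever $|\eta|\ge1$ and $\rho(\eta)\le\epsilon$. Divide $\mathbb R^d/\mathbb Z^d$ into at most $C\epsilon^{-d}$ cubes of side at most $\epsilon$, and assign $\xi$ to the cube containing $(\xi,\xi\beta,\ldots,\xi\beta^{d-1})$.

Suppose that $\xi_1,\ldots,\xi_m$ are $1$-separated, are assigned to the same cube, and satisfy $|\widehat\nu(\xi_j)|\ge u$. Choose $z_j$ of modulus one with $z_j\widehat\nu(\xi_j)\geq u$. Then
\[
m^2u^2\le\int\Big|\sum_jz_je^{2\pi i\xi_jx}\Big|^2d\nu(x)\le\sum_{j,l}|\widehat\nu(\xi_j-\xi_l)|\le m+\frac{m^2u^2}{2},
\]
so $m\le2u^{-2}$. Taking a maximal $1$-separated subset of $\{|\widehat\nu|\ge u\}$, we get
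\[
\lambda\{|\widehat\nu|\ge u\}\le Cu^{-2-d/s}.
\]
Since $|\widehat\nu|\le1$, the lemma follows.
\end{proof}

We can now prove Theorem \ref{thm3}. Lemma \ref{rate}, applied to the convolution power, shows that 1 implies 3. By Lemma \ref{Lq}, condition 3 makes a power of $\widehat\nu$ integrable, which gives 2. Clearly 2 implies 1. For every $p$ we have $g(x)\le e^{-c\|x\|^2}$, so $\kappa(\beta)>0$ implies 3. If $p\ne\frac12$ then $g$ is bounded away from zero and $g(x)\ge e^{-C\|x\|^2}$, so 3 implies $\kappa(\beta)>0$.

\section{Sums of Powers of a Salem Number}\label{Sums}
In this section $p=\frac12$, so that $g(x)=|\cos\pi x|$. We take $\gamma=\sum_{j\le k}b_j\beta^{r_j}\ne0$ as in Theorem \ref{thm4} and put $L=\log(HR)$. Constants may now depend on $k$. Only finitely many $\gamma$ occur for bounded $L$, so we may assume that $L$ is large.

We will multiply $\gamma$ by a number chosen so that only $O(L)$ factors of the resulting Fourier product are far from $1$. Some care is needed to keep these factors away from the zeros of the cosine.

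\begin{lemma}\label{multiplier}
There is a non-zero $\omega\in\mathbb Z[\beta]$, with $|\omega|_\Theta\le1$ and $|\omega'|\le e^{CL}$, such that
\[
\prod_{n<e^{L}}|\cos(\pi\omega\gamma\beta^n)|\ge e^{-CL}.
\]
The product is over all integers $n<e^L$, including the negative ones.
\end{lemma}
\begin{proof}
By Minkowski's theorem there is a non-zero $\mu\in\mathbb Z[\beta]$ with $|\mu|_\Theta\le e^{-6L}$ and $|\mu|,|\mu'|\le e^{CL}$. Put $y_n=\mu\gamma\beta^n$. By (\ref{basic}), for all $m\in\mathbb Z$,
\[
\|\mu b_j\beta^m\|\le\min\big(e^{CL}\beta^m,\ e^{CL}\beta^{-m}+de^{-5L}\big).
\]
Hence, for a suitable constant $C_1\geq 1$, we have $\|y_n\|\le e^{-4L}$ outside the set
\[
\mathcal A:=\{n\in\mathbb Z:|n+r_j|\le C_1L\text{ for some }j\},
\]
and also
\begin{equation}\label{tail}
|y_n|\le e^{-4L}\beta^{n+R+C_1L}\qquad\text{for }n\le-R-C_1L.
\end{equation}
The set $\mathcal A$ is a union of $k$ intervals of length $O(L)$. So we can fix an integer $M$, with $L\le M\le CL$, such that every interval $[n,n+M]$ contains $d$ consecutive integers outside $\mathcal A$. Define
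\[
\mathcal B:=\{n:[n,n+M]\cap\mathcal A\neq\emptyset\},\qquad v_n:=\max_{0\le i\le M}\|y_{n+i}\|.
\]
Then $\#\mathcal B\le CL$.

Put $K=4M+4$. The intervals $(K^{-l-1},K^{-l}]$, for $3\le l\le L/\log K$, are disjoint, and there are at least $cL/\log L$ of them. So for one of these $l$, the integer $Q=K^l$ has the property that at most $C\log L$ indices $n\in\mathcal B$ satisfy $1/(KQ)<v_n\le1/Q$. Note that $M^3\le Q\le e^L$.

Let $q_0,\ldots,q_M$ be independent and uniform on $\{1,\ldots,Q\}$, and set
\[
\omega=\mu\sum_{i=0}^Mq_i\beta^i,\qquad x_n=\omega\gamma\beta^n=\sum_{i=0}^Mq_iy_{n+i},\qquad\delta_n=\|x_n-\tfrac12\|.
\]
Every such $\omega$ is non-zero and satisfies $|\omega|_\Theta\le1$ and $|\omega'|\le e^{CL}$.

Suppose that some $i\in[0,M]$ has $w=\|y_{n+i}\|\in(0,C/Q]$. With the other coefficients fixed, $x_n$ runs modulo one through a progression of $Q$ terms and step $\pm w$, which winds round the circle a bounded number of times. Therefore
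\begin{equation}\label{spread}
\mathbb P(\delta_n\le\delta)\le C\left(\frac{\delta}{Qw}+\frac1Q\right).
\end{equation}
We divide the indices $n\in\mathcal B$ into three classes.
\begin{enumerate}
\item Suppose that $v_n>1/Q$. The sequence $(y_n)$ satisfies the recurrence given by the minimal polynomial of $\beta$, whose leading and constant coefficients are $1$. So each $\|y_m\|$ is at most $C$ times the largest of the $d$ preceding terms, and likewise for the $d$ following terms. Start from $d$ consecutive indices in $[n,n+M]\setminus\mathcal A$ and move towards an index where $v_n$ is attained. The first term exceeding $1/Q$ is at most $C/Q$. Then (\ref{spread}) gives $\mathbb P(\delta_n\le\delta)\le C(\delta+1/Q)$.
\item If $1/(KQ)<v_n\le1/Q$, then (\ref{spread}) with $w=v_n$ gives $\mathbb P(\delta_n\le\delta)\le C(K\delta+1/Q)$.
\item If $v_n\le1/(KQ)$, then $\|x_n\|\le\frac14$ and so $\delta_n\ge\frac14$.
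\end{enumerate}
The probability that $\delta_n\le1/Q$ for some $n\in\mathcal B$ is thus at most $CLK/Q\le C/L$. Moreover
\[
\mathbb E\log\frac1{\max(\delta_n,1/Q)}=\int_{1/Q}^1\mathbb P(\delta_n<\delta)\frac{d\delta}{\delta}
\]
is at most $C$ in the first and third classes, and at most $C\log L$ in the second. The second class has at most $C\log L$ members, so the sum of these expectations over $\mathcal B$ is at most $CL$. By Markov's inequality there is a choice of the $q_i$ with $\sum_{n\in\mathcal B}\log(1/\delta_n)\le CL$. Since $|\cos\pi x_n|\ge2\delta_n$, the factors with $n\in\mathcal B$ then have product at least $e^{-CL}$.

For $n\notin\mathcal B$ we have $\|x_n\|\le(M+1)Qe^{-4L}\le e^{-2L}$. There are at most $Ce^L$ indices with $-R-C_1L-M\le n<e^L$, and to the left of these $x_n$ decays geometrically by (\ref{tail}). So the sum of $\|x_n\|^2$ over $n\notin\mathcal B$, $n<e^L$, is at most $Ce^{-3L}$. The corresponding factors have product at least $\frac12$.
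\end{proof}

To prove Theorem \ref{thm4}, note that (\ref{decay}) holds for some $s$ by Theorem \ref{thm3}. Let $A$ be a constant to be chosen, and suppose that $|\gamma|_\Theta\le e^{-AL}$. Take $\omega$ from Lemma \ref{multiplier}. Since $|(\omega\gamma)'|\le e^{CL}$, there is an integer $0\le n_0\le C(A+1)L$ such that $\eta=\omega\gamma\beta^{n_0}$ satisfies $|\eta'|\le e^{-AL}$. We also have $|\eta|_\Theta\le e^{-AL}$. Now $\eta$ is a non-zero algebraic integer, so $|\eta|\ge1$, and (\ref{basic}) gives $\rho(\eta)\le(d+1)e^{-AL}$. For large $L$ we have $n_0\le e^L$. Lemmas \ref{multiplier} and \ref{return} then give
\[
e^{-C_2L}\le\prod_{n<n_0}|\cos(\pi\omega\gamma\beta^n)|=|\widehat\nu_\beta(\eta)|\le Ce^{-2sAL},
\]
where $C_2$ does not depend on $A$. With $A=C_2/s$ this is false for all large $L$, which completes the proof of Theorem \ref{thm4}.

It remains to deduce Corollary \ref{cor2}. The measure $\nu_\beta$ is singular exactly when, for every $n$, some open set $U$ has $\lambda(U)<1/n$ and $\nu_\beta(U)>1-1/n$. Since $\nu_\beta$ depends weakly continuously on $\beta$, the singular parameters form a $G_\delta$ set. If this set is countable then it is nowhere dense, by Baire's theorem. So under either hypothesis there is an open interval on which $\dim\nu_\beta=1$. If Salem numbers accumulate at $1$, then their powers are dense in $(1,2)$. The interval then contains infinitely many Salem numbers, and Theorem \ref{thm4} applies to each of them.

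\section{Further Questions}
The main question left open is the value of $\kappa(\beta)$. In contrast with the quartic case, we expect the following.

\begin{conjecture}
Every Salem number of degree at least six has $\kappa(\beta)>0$. Lehmer's number $\tau$ satisfies $\kappa(\tau)>8/\pi^2$, and so $\nu_\tau$ is absolutely continuous.
\end{conjecture}

Our reasons are only heuristic. Suppose that $\gamma\in\mathcal L$ has $|\gamma|_\Theta=\epsilon$. Its orbit under multiplication by $\beta$ can stay close to the integers for about $\epsilon^{-2}$ steps at bounded cost to $E$. Dirichlet's theorem gives $r\le\epsilon^{-2}$ with $|1-\beta^r|_\Theta\le C\epsilon^{4/(d-2)}$. Passing from $\gamma$ to $\gamma(1-\beta^r)$ roughly doubles the total cost, and multiplies $\log(1/\epsilon)$ by $1+4/(d-2)$. This is a gain only when $d=4$, and we have found no better construction. The picture resembles that of directed polymers in $d-2$ spatial dimensions, where dimension two is critical \cite{Lacoin}. If one treats the numbers $t\beta^n$ modulo one as independent and uniform, one is led to $\kappa(\beta)=(d-2)/(2a)$, where $a$ solves $\beta\int_{-1/2}^{1/2}e^{-ax^2}dx=1$. For $\tau$ this predicts a value near $1.9$, while Theorem \ref{thm2} requires about $0.81$.

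A second question is whether the square can be removed from Corollary \ref{cor1}. Does $\dim\nu_\beta=1$ imply that $\nu_\beta$ is absolutely continuous, for every Salem number $\beta$? It would be enough to replace $\log n$ by a constant in (\ref{total}). The analogous statement for directed polymers is a theorem of Junk and Lacoin \cite{JL}, but their environment is independent in space and ours is quasi-periodic.

Lastly, the zeros of the cosine prevent us from deducing $\kappa(\beta)>0$ from the conditions of Theorem \ref{thm3} when $p=\frac12$. Lemma \ref{multiplier} avoids these zeros for sums with a bounded number of terms, and we ask whether they can be avoided in general.

\end{document}
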